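\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\acts}{\curvearrowright}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\En}{\mathcal{H}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\past}{\mathcal{P}}
\newcommand{\perc}{\mathcal{P}_{\mathrm{perc}}}
\newcommand{\id}{{1_\Gamma}}
\newcommand{\fx}{\mathbf{x}}
\newcommand{\fy}{\mathbf{y}}
\newcommand{\fz}{\mathbf{z}}

\begin{document}

\title[The Kieffer-Pinsker type formula for sofic pressure]{A short proof of the Kieffer-Pinsker type\\formula for sofic pressure}
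\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37A35, 37A60, 82B20; secondary 37A15, 37D35}
\keywords{Sofic pressure; subshift; Gibbs measure; strong spatial mixing; invariant random order}

\begin{abstract}
Let $X$ be a subshift over a countable sofic group with the topological strong spatial mixing property, and let $\phi$ be a finite range potential whose Gibbs measure has strong spatial mixing. Brice\~no (2021) expressed the sofic pressure of $\phi$ as the integral of $\phi$ plus a random information function against an arbitrary invariant measure of nonnegative sofic entropy. We give a short, self-contained proof of this theorem. The constraints of the finite systems are chosen to fit the configurations at hand, and two measures are compared on a product of sofic approximations. As a result, we need no extension or correction of configurations, no local weak* convergence, and no control of conditional probabilities where the sofic approximation is defective. The same argument shows that the pressure, the measure, and the random order may come from three unrelated sofic approximations.
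\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Entropy theory for actions of sofic groups began with Bowen \cite{bowen}. It was carried over to topological systems by Kerr and Li \cite{kerrli} and to pressure by Chung \cite{chung}. These invariants count approximate orbits over a sofic approximation, and Airey, Bowen, and Lin \cite{abl} showed that two approximations can give different positive values of topological entropy. It is therefore of interest to find systems whose pressure has a formula that makes no reference to the approximation.

For Gibbs measures on $\Z^d$ with strong spatial mixing and a safe symbol, Gamarnik and Katz \cite{gk} found that the pressure is the value, at a single configuration, of the potential plus the information function of the lexicographic past. Marcus and Pavlov \cite{mp} showed that this sum can be integrated against any invariant measure, and Brice\~no \cite{tssm} isolated the \emph{topological strong spatial mixing property} as a convenient hypothesis on the support. On a general group, the lexicographic order is replaced by a random one. This idea goes back to Kieffer \cite{kieffer} and was developed for amenable groups by Alpeev, Meyerovitch, and Ryu \cite{amr}. Borgs, Chayes, Kahn, and Lov\'asz \cite{bckl} applied random orders to partition functions of bounded degree graphs. Later, Alpeev \cite{alpeev} and Austin and Podder \cite{ap} used them to compute entropies of Gibbs measures on sofic groups and on locally tree-like graphs, respectively.

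These two lines meet in the main theorem of Brice\~no \cite[Theorem 8.3]{briceno}. Under both mixing conditions, it states that
$$
p_\Sigma(\Gamma\acts X,\phi)=\int (I_\mu^\past+\phi)\,d\nu
$$
whenever the sofic approximation $\Sigma$ can be ordered relative to the invariant random past $\past$ and the sofic entropy of $\nu$ is not $-\infty$. The proof in \cite{briceno}, which is the only one we know of, attaches one fixed finite system to each term of $\Sigma$. It then needs three groups of auxiliary results. The first extends partial configurations and corrects errors, so that the pressure and $\nu$ can both be seen in these systems \cite[Lemmas 3.3, 3.4, 4.1 and Theorem 3.5]{briceno}. The second establishes local weak* convergence of the finite Gibbs measures and uses it to transfer spatial mixing to them \cite[Proposition 4.7 and Lemmas 6.2, 6.3]{briceno}. The third bounds their conditional probabilities from below at every vertex, including those where $\Sigma$ does not resemble the group \cite[Lemma 6.4]{briceno}.

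Here we prove the full theorem without these three steps. Instead of correcting a configuration, we delete the few constraints that it violates. Instead of estimating conditional probabilities at defective vertices, we sum these vertices out before applying the chain rule. The resulting partition function depends on which constraints were deleted, but it can be evaluated at \emph{any} configuration that satisfies the remaining ones. So, to see that two measures give the same integral, it is enough to model both on a product of sofic approximations and delete the constraints that either model violates.

Several ingredients are inherited. Expanding the probability of one configuration along an order, and averaging over boundary conditions, come from the works above, and \cite{briceno} uses both. The partition functions $Z_{n,E}$ and the count of error sets occur as auxiliary devices in the proof of \cite[Theorem 3.5]{briceno}; for pressure in terms of almost admissible configurations, see also \cite{bm,shriver}. Lemma \ref{lem:bound} is the infinite volume part of \cite[Lemma 6.4]{briceno}, with antecedents in \cite{mp,tssm}. Products of sofic approximations are a standard construction. Our contribution is the way of combining these tools described in the previous paragraph. Everything we use is proved from the definitions.

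Section \ref{sec:prelim} fixes the setting. In Section \ref{sec:derived}, we describe pressure through finite systems with deleted constraints, and in Section \ref{sec:ssm} we estimate their one-site conditional probabilities. Section \ref{sec:ordered} treats ordered sofic approximations and their products. The main theorem, Theorem \ref{thm:main}, is proved in Section \ref{sec:main}, and Section \ref{sec:app} records a strengthening that comes from the same argument.

\section{Preliminaries}
\label{sec:prelim}

\subsection{Sofic groups}

Throughout, $\Gamma$ is a countable group, $F\Subset\Gamma$ means that $F$ is a finite subset, and $\{\id\}=F_1\subseteq F_2\subseteq\cdots$ are finite sets with union $\Gamma$. Let $V_n$ be finite sets with $|V_n|\to\infty$. Sets $E_n\subseteq V_n$ are {\bf negligible} if $|E_n|=o(|V_n|)$, and a property of $v\in V_n$ holds {\bf with high probability (w.h.p.)} if it fails only on negligible sets.

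A {\bf sofic approximation} is a sequence $\Sigma=\{\sigma_n:\Gamma\to\Sym(V_n)\}_n$ such that $\sigma_n^g\sigma_n^hv=\sigma_n^{gh}v$ w.h.p.\ for all $g,h\in\Gamma$, and $\sigma_n^gv\neq v$ w.h.p.\ for all $g\neq\id$. It follows that, w.h.p., $\sigma_n^{\id}v=v$ and $g\mapsto\sigma_n^gv$ is injective on a given finite set. We usually omit $n$ and write
$$
\sigma^Fv:=\{\sigma^gv:g\in F\},\qquad \sigma_v^{-1}U:=\{g\in\Gamma:\sigma^gv\in U\}
$$
for $F\subseteq\Gamma$ and $U\subseteq V_n$.

\subsection{Subshifts}

For a finite alphabet $A$, let $\Gamma$ act on $A^\Gamma$ by $(T^gx)(h)=x(hg)$. Fix a {\bf subshift} $X\subseteq A^\Gamma$, that is, a nonempty closed invariant set, and discard the symbols that do not occur in it. We write $\Prob(X)$ for the Borel probability measures on $X$ and $\Prob(X,\Gamma)$ for the invariant ones. The restriction of $x$ to $F\subseteq\Gamma$ is $x_F$, its cylinder in $X$ is $[x_F]$, and $X_F:=\{x_F:x\in X\}$.

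The subshift has the {\bf topological strong spatial mixing property (TSSM)} with range $M\Subset\Gamma$ if, for all $F\subseteq\Gamma$ and $u\in A^F$,
$$
u_{F\cap Mg}\in X_{F\cap Mg}\text{ for all }g\in F\quad\Longrightarrow\quad u\in X_F.
$$
A {\bf potential} $\phi:X\to\R$ has range $M$ if $\phi(x)$ depends only on $x_M$. As in \cite[Section 3]{briceno}, our standing assumption is that $X$ has the TSSM property and $\phi$ has finite range. Both properties survive enlarging the range, so we take a common range with $\id\in M=M^{-1}$. We extend $\phi$ to $A^\Gamma$ as a function of $x_M$ that vanishes when $x_M\notin X_M$, and write $\|\phi\|$ for its supremum norm.

\subsection{Sofic pressure}
\label{sub:pressure}

A configuration $\fx\in A^{V_n}$ has {\bf pullback names} $\Pi_v\fx\in A^\Gamma$ and an {\bf empirical distribution} $P_\fx$, given by
$$
(\Pi_v\fx)(g):=\fx(\sigma^gv),\qquad P_\fx:=\frac{1}{|V_n|}\sum_{v\in V_n}\delta_{\Pi_v\fx}.
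$$
We say that $\Sigma$ {\bf models} $\nu$ if $P_{\fx_n}\to\nu$ in the weak* topology for some $\fx_n\in A^{V_n}$.

The {\bf label} of a family $(x^v)_v\in X^{V_n}$ is the configuration $\fx(v)=x^v(\id)$. The family is an {\bf $(r,\delta)$-microstate} if $x^v$ agrees with $\Pi_v\fx$ on $F_r$ for more than $(1-\delta)|V_n|$ vertices $v$. The {\bf sofic pressure} is $p_\Sigma(\Gamma\acts X,\phi):=\inf_{r,\delta}p(r,\delta)$, where
$$
p(r,\delta):=\limsup_n\frac{1}{|V_n|}\log\sup_{\mathcal Z}\sum_{(x^v)_v\in\mathcal Z}\exp\sum_{v\in V_n}\phi(x^v)
$$
and $\mathcal Z$ runs over the sets of $(r,\delta)$-microstates with distinct labels. By monotonicity, the infimum is the limit as $r\to\infty$ and $\delta\to0$. The {\bf sofic entropy} $h_\Sigma(\Gamma\acts(X,\nu))$ is defined in the same way with $\phi=0$, counting only microstates for which $|V_n|^{-1}\sum_v\delta_{x^v}$ lies in a neighborhood $\mathcal O$ of $\nu$, and taking a further infimum over $\mathcal O$. These are the usual definitions \cite{kerrli,chung} for the pseudometric that compares symbols at $\id$; see \cite[Section 2.3]{briceno}.

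If $h_\Sigma(\Gamma\acts(X,\nu))\neq-\infty$, then for all $\mathcal O$, $r$, and $\delta$ such microstates exist for infinitely many $n$. The $F_r$-marginals of $P_\fx$ and $|V_n|^{-1}\sum_v\delta_{x^v}$ are within $\delta$ in total variation. Hence, in this case,
\begin{equation}
\label{eq:entropy}
p_\Sigma(\Gamma\acts X,\phi)\geq-\|\phi\|\quad\text{and some subsequence of $\Sigma$ models $\nu$.}
\end{equation}

\subsection{Gibbs measures}

Let $w(x):=e^{\phi(x)}$ if $x_M\in X_M$, and $w(x):=0$ otherwise. By the TSSM property, $x\in X$ exactly when $w(T^gx)>0$ for all $g$. The factor $w(T^gx)$ depends only on $x_{Mg}$, and $Mg$ meets a set $\Lambda$ exactly when $g\in M\Lambda$. For $\Lambda\Subset\Gamma$ and $y\in X$, let $\gamma_\Lambda(\cdot\mid y)$ be the probability measure on the points $x$ equal to $y$ off $\Lambda$ with
\begin{equation}
\label{eq:spec}
\gamma_\Lambda(x\mid y)\ \propto\ \prod_{g\in M\Lambda}w(T^gx).
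\end{equation}
A measure $\mu\in\Prob(X)$ is a {\bf Gibbs measure} for $\phi$ if, for every $\Lambda\Subset\Gamma$, the kernel $\gamma_\Lambda$ is its conditional distribution given the coordinates off $\Lambda$. We fix such a measure $\mu$.

Inside a probability, a symbol $a\in A$ stands for the event that $a$ appears at $\id$. The weights \eqref{eq:spec} involve only coordinates in $MM\Lambda$. Thus, if $\id\in\Lambda$, $MM\Lambda\subseteq L\Subset\Gamma$, and $\mu([y_{L\setminus\Lambda}])>0$, then
\begin{equation}
\label{eq:markov}
\gamma_\Lambda(a\mid y)=\mu(a\mid y_{L\setminus\Lambda}).
\end{equation}

\begin{remark}
In \cite[Section 4.2]{briceno}, the energy is summed over $\Lambda$ rather than $M\Lambda$. A measure satisfying those equations is also Gibbs in the usual sense above: apply them to $M\Lambda$ and condition on $M\Lambda\setminus\Lambda$. So our proof covers either convention.
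\end{remark}

\section{Derived configuration spaces with deleted constraints}
\label{sec:derived}

The {\bf error set} and the {\bf energy} of $\fx\in A^{V_n}$ are
$$
E(\fx):=\{v\in V_n:w(\Pi_v\fx)=0\},\qquad \En(\fx):=\sum_{v\in V_n}\phi(\Pi_v\fx).
$$
Deleting the constraints at the vertices of a set $E\subseteq V_n$ gives the configuration space and partition function
$$
X^{n,E}:=\{\fx\in A^{V_n}:E(\fx)\subseteq E\},\qquad Z_{n,E}:=\sum_{\fx\in X^{n,E}}e^{\En(\fx)}.
$$
When $X^{n,E}$ is nonempty, it carries the probability measure $\mu_{n,E}(\fx):=e^{\En(\fx)}/Z_{n,E}$.

Given $\id\in L\Subset\Gamma$, call $v\in V_n$ {\bf $(L,E)$-good} if the vertices $\sigma^gv$, $g\in L$, are distinct and lie outside $E$, and $\sigma^m\sigma^gv=\sigma^{mg}v$ for all $m\in M$ and $g\in L$. In that case, $\sigma^\id v=v$ and
\begin{equation}
\label{eq:shift}
w(\Pi_{\sigma^gv}\fx)=w(T^g\Pi_v\fx)\quad\text{for all }g\in L\text{ and }\fx\in A^{V_n}.
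\end{equation}

\begin{lemma}
\label{lem:good}
The following statements hold.
\begin{enumerate}
\item[(i)] At most $|L||E|+o(|V_n|)$ vertices are not $(L,E)$-good, uniformly in $E$.
\item[(ii)] If $v$ is $(L,E)$-good and $\fx\in X^{n,E}$, then $(\Pi_v\fx)_L\in X_L$.
\item[(iii)] If $P_{\fx_n}\to\nu$, then $\nu(X)=1$ if and only if the sets $E(\fx_n)$ are negligible.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\sigma^g$ is a permutation, so $\sigma^Lv$ meets $E$ for at most $|L||E|$ vertices. The other requirements hold w.h.p., which gives (i). Part (ii) follows from \eqref{eq:shift} and the TSSM property. For (iii), the density of $E(\fx_n)$ is the $P_{\fx_n}$-measure of the clopen set $\{w=0\}$, which is disjoint from $X$. Conversely, if these densities tend to $0$, then (i) and (ii) give $\nu(\{x:x_L\in X_L\})=1$ for every $L$.
\end{proof}

\begin{lemma}
\label{lem:pressure}
If $p:=p_\Sigma(\Gamma\acts X,\phi)\neq-\infty$, then along some subsequence of $\Sigma$ there are negligible sets $E_n$ with $X^{n,E_n}\neq\emptyset$ and $|V_n|^{-1}\log Z_{n,E_n}\to p$.
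\end{lemma}

\begin{proof}
Let $S_n(\delta)$ be the sum of $e^{\En(\fx)}$ over all $\fx$ with at most $\delta|V_n|$ errors, and let $q(\delta):=\limsup_n|V_n|^{-1}\log S_n(\delta)$. Suppose that $F_r\supseteq M$. The label $\fx$ of an $(r,\delta)$-microstate has at most $\delta|V_n|$ errors, and $|\En(\fx)-\sum_v\phi(x^v)|\leq2\delta\|\phi\||V_n|$. Conversely, by Lemma \ref{lem:good}(i)--(ii), for large $n$ every $\fx$ with at most $\delta|V_n|/(2|F_r|)$ errors is the label of an $(r,\delta)$-microstate. Hence
$$
q\Big(\frac{\delta}{2|F_r|}\Big)-2\delta\|\phi\|\leq p(r,\delta)\leq q(\delta)+2\delta\|\phi\|,
$$
and so $q(\delta)\to p$ as $\delta\to0$. For $\delta\leq1/2$, at most $e^{\eta(\delta)|V_n|}$ subsets of $V_n$ have size at most $\delta|V_n|$, where $\eta(\delta)=-\delta\log\delta-(1-\delta)\log(1-\delta)$. Therefore,
$$
e^{-\eta(\delta)|V_n|}S_n(\delta)\leq\max_{|E|\leq\delta|V_n|}Z_{n,E}\leq S_n(\delta).
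$$
Since $\eta(\delta)\to0$, a diagonal choice with $\delta\to0$ finishes the proof.
\end{proof}

\section{Strong spatial mixing}
\label{sec:ssm}

\subsection{Conditional probabilities on the group}

Set $c:=|A|^{-|M|^2}e^{-2|M|^3\|\phi\|}$.

\begin{lemma}
\label{lem:bound}
The measure $\mu$ has full support in $X$, and $\mu(x(\id)\mid x_D)\geq c$ for all $x\in X$ and $D\Subset\Gamma$.
\end{lemma}

\begin{proof}
We may assume that $\id\notin D$. Let $\Lambda=MM\setminus D$ and $y\in[x_D]$. Consider the pattern on $(\Gamma\setminus\Lambda)\cup\{\id\}$ that equals $y$ off $\Lambda$ and $x(\id)$ at $\id$. On a window $Mg$ missing $\id$, it agrees with $y$. A window containing $\id$ lies inside $MM$, where the pattern agrees with $x$. By the TSSM property, the pattern extends to a point of $X$.

There are at most $|A|^{|M|^2}$ nonzero weights in \eqref{eq:spec}, all between $e^{-|M|^3\|\phi\|}$ and $e^{|M|^3\|\phi\|}$, so $\gamma_\Lambda(x(\id)\mid y)\geq c$. Integrating over $y\in[x_D]$ gives $\mu([x_{D\cup\{\id\}}])\geq c\,\mu([x_D])$. The same argument applies at every site, so $\mu([x_F])\geq c^{|F|}$ for all $F\Subset\Gamma$.
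\end{proof}

From now on, $\mu$ is assumed to satisfy {\bf strong spatial mixing (SSM)}. We only use this condition at the identity, where it says that there are $\beta_r\to0$ such that
\begin{equation}
\label{eq:ssm}
|\mu(a\mid y_D)-\mu(a\mid z_D)|\leq\beta_r
\end{equation}
whenever $a\in A$, $D\Subset\Gamma\setminus\{\id\}$, and $y,z\in X$ agree on $D\cap F_r$. For a decay rate $\beta$ in the sense of \cite[Section 6]{briceno}, take $\beta_r=\sup_{s>r}\beta(s)$. We only consider $r$ so large that $\beta_r<c$, and put $\epsilon_r:=-\log(1-\beta_r/c)$, which tends to $0$.

For $x\in A^\Gamma$ and $D\subseteq\Gamma$, define
$$
f_r(x,D):=-\log\mu(x(\id)\mid x_{D\cap F_r})\quad\text{if }x_{F_r}\in X_{F_r},
$$
and $f_r(x,D):=0$ otherwise. This function depends only on $x_{F_r}$ and $D\cap F_r$, and it takes values in $[0,\log(1/c)]$.

Let $D\Subset\Gamma\setminus\{\id\}$, and let $x,y\in X$ agree on $D\cap F_r$. The number $e^{-f_r(x,D)}$ is an average of $\mu(x(\id)\mid z_D)$ over $z\in[x_{D\cap F_r}]$, so by \eqref{eq:ssm} it lies within $\beta_r$ of $\mu(x(\id)\mid y_D)$. Since it is at least $c$, we obtain
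\begin{equation}
\label{eq:log}
\big|-\log\mu(x(\id)\mid y_D)-f_r(x,D)\big|\leq\epsilon_r.
\end{equation}

\subsection{Conditional probabilities at good vertices}

The same estimate holds in every finite system, with no limit in $n$. Below, $\fx_U$ also denotes the event of agreeing with $\fx$ on $U$, and $\fx_v:=\fx_{\{v\}}$.

\begin{lemma}
\label{lem:site}
Let $L=MMF_r$. If $v$ is $(L,E)$-good, $\fx\in X^{n,E}$, and $U\subseteq V_n\setminus\{v\}$, then
$$
\big|-\log\mu_{n,E}(\fx_v\mid\fx_U)-f_r(\Pi_v\fx,\sigma_v^{-1}U)\big|\leq\epsilon_r.
$$
\end{lemma}

\begin{proof}
Let $\Lambda=F_r\setminus\sigma_v^{-1}U$ and $W=\sigma^\Lambda v$, so that $\id\in\Lambda$ and $W\cap U=\emptyset$. Then $\mu_{n,E}(\fx_v\mid\fx_U)$ is an average of the numbers $\mu_{n,E}(\fx_v\mid\fy_{V_n\setminus W})$, where $\fy\in X^{n,E}$ agrees with $\fx$ on $U$. It suffices to prove the estimate for each of them. By Lemma \ref{lem:good}(ii), there are $x,y\in X$ that agree on $L$ with $\Pi_v\fx$ and $\Pi_v\fy$, respectively.

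For $\fz\in A^{V_n}$, the weight $Z_{n,E}\,\mu_{n,E}(\fz)$ is a product over $u\in V_n$. The factor at $u$ is $e^{\phi(\Pi_u\fz)}$ if $u\in E$ and $w(\Pi_u\fz)$ otherwise. It can depend on $\fz_W$ only if $\sigma^mu=\sigma^hv$ for some $m\in M$ and $h\in\Lambda$. In that case $g=m^{-1}h\in M\Lambda$ satisfies $\sigma^m\sigma^gv=\sigma^mu$, so $u=\sigma^gv$. The vertices $\sigma^gv$, $g\in M\Lambda$, are distinct and outside $E$. By \eqref{eq:shift}, the conditional law of $\fz$ given $\fy_{V_n\setminus W}$ is therefore proportional to $\prod_{g\in M\Lambda}w(T^g\Pi_v\fz)$. After identifying $L$ with $\sigma^Lv$, this is \eqref{eq:spec}, and \eqref{eq:markov} gives
$$
\mu_{n,E}(\fx_v\mid\fy_{V_n\setminus W})=\gamma_\Lambda(x(\id)\mid y)=\mu(x(\id)\mid y_{L\setminus\Lambda}).
$$
The points $x$ and $y$ agree on $(L\setminus\Lambda)\cap F_r=F_r\cap\sigma_v^{-1}U$, so \eqref{eq:log} with $D=L\setminus\Lambda$ is the desired estimate.
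\end{proof}

\section{Ordered sofic approximations and their products}
\label{sec:ordered}

A {\bf random past} $\past$ on a countable set is the family of sets $\past^v=\{u:u\prec v\}$ given by a random strict total order $\prec$. A random past on $\Gamma$ is {\bf invariant} if $\past^g$ and $\past^\id g$ have the same law for every $g$. We say that $\Sigma$ is {\bf ordered relative to $\past$} if there are random pasts $\past_n$ on $V_n$ such that, for every $F\Subset\Gamma$,
\begin{equation}
\label{eq:ordered}
\frac{1}{|V_n|}\sum_{v\in V_n}d_{\mathrm{TV}}\big(F\cap\sigma_v^{-1}\past_n^v,\ F\cap\past^\id\big)\longrightarrow0.
\end{equation}
Here $d_{\mathrm{TV}}$ is the total variation distance between the laws. It equals the least probability of disagreement under a coupling, so this is the definition in \cite[Section 7.2]{briceno}. The property passes to subsequences.

If $\Sigma'=\{\tau_n:\Gamma\to\Sym(V_n')\}_n$ is another sofic approximation, the {\bf product} $\Sigma\times\Sigma'$ lets $g$ act on $V_n\times V_n'$ by $(v,v')\mapsto(\sigma^gv,\tau^gv')$.

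\begin{lemma}
\label{lem:product}
The product $\Sigma\times\Sigma'$ is a sofic approximation, and it models every measure that either factor models. If $\Sigma$ is ordered relative to $\past$, then so is $\Sigma\times\Sigma'$.
\end{lemma}

\begin{proof}
The two defining conditions are checked coordinatewise. A configuration on one factor, composed with the projection onto that factor, keeps its empirical distribution. Finally, order $V_n\times V_n'$ lexicographically, first by $\past_n$ and then by a fixed order of $V_n'$. Given $F\Subset\Gamma$, w.h.p.\ the pair $(v,v')$ is fixed by $\id$ and $\sigma^gv\neq v$ for all $g\in F\setminus\{\id\}$. For such a pair and $g\in F$, we have $(\sigma^gv,\tau^gv')\prec(v,v')$ if and only if $\sigma^gv\in\past_n^v$. Thus \eqref{eq:ordered} is inherited.
\end{proof}

\section{The Kieffer-Pinsker type formula for pressure}
\label{sec:main}

\subsection{Random information functions}

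Taking $y=x$ and replacing $D$ by $D\cap F_s$ in \eqref{eq:log} shows that $|f_s(x,D)-f_r(x,D)|\leq\epsilon_r$ for $x\in X$, $D\subseteq\Gamma\setminus\{\id\}$, and $s\geq r$. So the {\bf random information function} of \cite[Section 8.2]{briceno},
$$
I_\mu^\past(x):=\E\Big[\lim_rf_r(x,\past^\id)\Big],
$$
is defined at every $x\in X$. The function $I_r(x):=\E[f_r(x,\past^\id)]$ is continuous on $A^\Gamma$, and $|I_\mu^\past-I_r|\leq\epsilon_r$ on $X$.

\begin{proposition}
\label{prop:chain}
Let $\Sigma$ be ordered relative to $\past$, and let $E_n\subseteq V_n$ be negligible. If $\fx_n\in X^{n,E_n}$ and $P_{\fx_n}\to\nu$, then $\nu(X)=1$ and
$$
\lim_n\frac{\log Z_{n,E_n}}{|V_n|}=\int(I_\mu^\past+\phi)\,d\nu.
$$
\end{proposition}

\begin{proof}
Lemma \ref{lem:good}(iii) gives $\nu(X)=1$. Fix $r$, and abbreviate $\fx=\fx_n$ and $\pi=\mu_{n,E_n}$. Let $G$ be the set of $(MMF_r,E_n)$-good vertices. Its complement $B$ is negligible. Changing $\fx$ on $B$ affects at most $|M||B|$ terms of the energy, so
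$$
\pi(\fx)\leq\pi(\fx_G)\leq\big(|A|e^{2|M|\|\phi\|}\big)^{|B|}\,\pi(\fx).
$$
Since $\pi(\fx)=e^{\En(\fx)}/Z_{n,E_n}$, it follows that
\begin{equation}
\label{eq:Z}
\log Z_{n,E_n}=\En(\fx)-\log\pi(\fx_G)+o(|V_n|).
\end{equation}

For each realization of $\past_n$, we have $\pi(\fx_G)=\prod_{v\in G}\pi(\fx_v\mid\fx_{G\cap\past_n^v})$. By Lemma \ref{lem:site},
$$
\Big|-\log\pi(\fx_G)-\sum_{v\in G}f_r\big(\Pi_v\fx,\sigma_v^{-1}(G\cap\past_n^v)\big)\Big|\leq\epsilon_r|V_n|.
$$
All but at most $(|F_r|+1)|B|$ vertices $v$ satisfy $v\in G$ and $\sigma^{F_r}v\subseteq G$. As $f_r$ is bounded, the sum above differs from $\sum_{v\in V_n}f_r(\Pi_v\fx,\sigma_v^{-1}\past_n^v)$ by $o(|V_n|)$, uniformly in the realization. By \eqref{eq:ordered}, the expectation of the latter sum is $\sum_{v\in V_n}I_r(\Pi_v\fx)+o(|V_n|)$. Together with \eqref{eq:Z}, this gives
$$
\Big|\frac{\log Z_{n,E_n}}{|V_n|}-\int(I_r+\phi)\,dP_{\fx_n}\Big|\leq\epsilon_r+o(1).
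$$
Let $n\to\infty$ and then $r\to\infty$.
\end{proof}

\subsection{Main theorem}

The left-hand side in Proposition \ref{prop:chain} does not involve the configurations $\fx_n$. This yields \cite[Theorem 8.3]{briceno}. The statement there also assumes that $\mu$ is the only Gibbs measure, which we do not use.

\begin{theorem}
\label{thm:main}
Let $X$ be a subshift with the TSSM property, $\phi$ a finite range potential, and $\mu$ a Gibbs measure for $\phi$ with SSM. Let $\past$ be an invariant random past and $\Sigma$ a sofic approximation ordered relative to $\past$. If $\nu\in\Prob(X,\Gamma)$ and $h_\Sigma(\Gamma\acts(X,\nu))\neq-\infty$, then
$$
p_\Sigma(\Gamma\acts X,\phi)=\int(I_\mu^\past+\phi)\,d\nu.
$$
\end{theorem}

\begin{proof}
By \eqref{eq:entropy}, the pressure is not $-\infty$, and a subsequence $\Sigma_1$ of $\Sigma$ models $\nu$. Take a subsequence $\Sigma_2$ and sets $E_n$ as in Lemma \ref{lem:pressure}, and pick any $\fy_n\in X^{n,E_n}$. By compactness, we may thin out $\Sigma_2$ so that $P_{\fy_n}$ converges to a measure $\nu'$. By Proposition \ref{prop:chain}, $\nu'(X)=1$ and
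\begin{equation}
\label{eq:one}
p_\Sigma(\Gamma\acts X,\phi)=\int(I_\mu^\past+\phi)\,d\nu'.
\end{equation}

Reindex both subsequences by $k\in\N$. By Lemma \ref{lem:product}, $\Sigma_1\times\Sigma_2$ is ordered relative to $\past$ and carries configurations with $P_{\fx_k}\to\nu$ and $P_{\fx_k'}\to\nu'$. The sets $E_k':=E(\fx_k)\cup E(\fx_k')$ are negligible by Lemma \ref{lem:good}(iii). Thus Proposition \ref{prop:chain} applies on the product to both $\fx_k$ and $\fx_k'$, with the same partition functions $Z_{k,E_k'}$. The integrals of $I_\mu^\past+\phi$ against $\nu$ and $\nu'$ are then limits of the same sequence, so they are equal.
\end{proof}

\section{An application}
\label{sec:app}

The {\bf percolation past} $\perc$ orders a countable set by independent uniform labels in $[0,1]$. As observed in \cite[Section 7.3]{briceno}, every sofic approximation is ordered relative to it. Indeed, with the percolation past on $V_n$, the term at $v$ in \eqref{eq:ordered} vanishes whenever $\sigma^\id v=v$ and $g\mapsto\sigma^gv$ is injective on $F\cup\{\id\}$. This lets us separate the three roles that $\Sigma$ plays in Theorem \ref{thm:main}.

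\begin{corollary}
Let $X$, $\phi$, and $\mu$ be as in Theorem \ref{thm:main}. Suppose that some sofic approximation $\Sigma_0$ is ordered relative to $\past$ and that some sofic approximation $\Sigma_1$ models $\nu\in\Prob(X,\Gamma)$. Then
$$
p_\Sigma(\Gamma\acts X,\phi)=\int(I_\mu^\past+\phi)\,d\nu
$$
for every sofic approximation $\Sigma$ with $p_\Sigma(\Gamma\acts X,\phi)\neq-\infty$.
\end{corollary}

\begin{proof}
As in the previous proof, a subsequence $\Sigma_2$ of $\Sigma$ models a measure $\nu'$ on $X$ for which \eqref{eq:one} holds with $\perc$ in place of $\past$. The product $\Sigma_0\times\Sigma_1\times\Sigma_2$ models both $\nu$ and $\nu'$, and it is ordered relative to both $\past$ and $\perc$. Delete the constraints on the union of the two error sets, and apply Proposition \ref{prop:chain} once to $(\past,\nu)$ and once to $(\perc,\nu')$.
\end{proof}

\begin{thebibliography}{99}

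\bibitem{abl}
D.~Airey, L.~Bowen, and Y.~F. Lin.
A topological dynamical system with two different positive sofic entropies.
{\em Trans. Amer. Math. Soc. Ser. B}, 9, 2022.

\bibitem{alpeev}
A.~Alpeev.
Random ordering formula for sofic and Rokhlin entropy of Gibbs measures.
arXiv:1705.08559, 2017.

\bibitem{amr}
A.~Alpeev, T.~Meyerovitch, and S.~Ryu.
Predictability, topological entropy, and invariant random orders.
{\em Proc. Amer. Math. Soc.}, 149, 2021.

\bibitem{ap}
T.~Austin and M.~Podder.
Gibbs measures over locally tree-like graphs and percolative entropy over infinite regular trees.
{\em J. Stat. Phys.}, 170, 2018.

\bibitem{bm}
S.~Barbieri and T.~Meyerovitch.
The Lanford--Ruelle theorem for actions of sofic groups.
{\em Trans. Amer. Math. Soc.}, 376, 2023.

\bibitem{bckl}
C.~Borgs, J.~Chayes, J.~Kahn, and L.~Lov\'asz.
Left and right convergence of graphs with bounded degree.
{\em Random Structures Algorithms}, 42, 2013.

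\bibitem{bowen}
L.~Bowen.
Measure conjugacy invariants for actions of countable sofic groups.
{\em J. Amer. Math. Soc.}, 23, 2010.

\bibitem{tssm}
R.~Brice\~no.
The topological strong spatial mixing property and new conditions for pressure approximation.
{\em Ergodic Theory Dynam. Systems}, 38, 2018.

\bibitem{briceno}
R.~Brice\~no.
Kieffer-Pinsker type formulas for Gibbs measures on sofic groups.
arXiv:2108.06053, 2021.

\bibitem{chung}
N.-P. Chung.
Topological pressure and the variational principle for actions of sofic groups.
{\em Ergodic Theory Dynam. Systems}, 33, 2013.

\bibitem{gk}
D.~Gamarnik and D.~Katz.
Sequential cavity method for computing free energy and surface pressure.
{\em J. Stat. Phys.}, 137, 2009.

\bibitem{kerrli}
D.~Kerr and H.~Li.
Entropy and the variational principle for actions of sofic groups.
{\em Invent. Math.}, 186, 2011.

\bibitem{kieffer}
J.~C. Kieffer.
A generalized Shannon-McMillan theorem for the action of an amenable group on a probability space.
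{\em Ann. Probab.}, 3, 1975.

\bibitem{mp}
B.~Marcus and R.~Pavlov.
An integral representation for topological pressure in terms of conditional probabilities.
{\em Israel J. Math.}, 207, 2015.

\bibitem{shriver}
C.~Shriver.
Equilibrium and nonequilibrium Gibbs states on sofic groups.
arXiv:2305.11803, 2023.

\end{thebibliography}

\end{document}
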